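\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[The Yamabe problem for integral curvature]{Sharp reversed Hardy-Littlewood-Sobolev inequality on compact manifolds and the Yamabe problem for integral curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a closed manifold of dimension $n\geq3$ with positive Yamabe constant, and let $G$ be the Green's function of its conformal Laplacian. We study the conformally invariant Hardy-Littlewood-Sobolev inequality with kernel $G^{\frac{n-\alpha}{n-2}}$, which is reversed when $\alpha>n$. For every $\alpha>0$, $\alpha\neq n$, we prove that its sharp constant equals the Euclidean one only if $M$ is conformal to the sphere, and that extremal functions always exist. Hence
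\begin{equation*}
u(x)=\int_M G(x,y)^{\frac{n-\alpha}{n-2}}\,u(y)^{\frac{n+\alpha}{n-\alpha}}\,dV(y)
\end{equation*}
has a smooth positive solution. This solves Zhu's Yamabe problem for integral curvature, which Han and Zhu had settled for locally conformally flat manifolds. For $2<\alpha\leq n+2$ we bound the sharp constant by a power of the Yamabe constant, using a sharp comparison theorem for the Green's function of a Yamabe metric. For $\alpha>n$ and $M$ not conformal to the sphere, a Pohozaev identity shows that the set of all positive solutions is compact if $n\leq7$, if $M$ is locally conformally flat, or if the Weyl tensor has no zeros.
\end{abstract}

\maketitle
{\small {\bf Keywords:} Reversed Hardy-Littlewood-Sobolev inequality; Existence of extremal functions; Integral curvature; Yamabe problem; Pohozaev identity.}

\section{Introduction}

For $0<\alpha<n$ and $p=\frac{2n}{n+\alpha}$, the conformally invariant Hardy-Littlewood-Sobolev (HLS) inequality reads
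\begin{equation}\label{HLS}
\int_{\R^n}\int_{\R^n}|x-y|^{\alpha-n}f(x)f(y)\,dxdy\leq C_{n,\alpha}\|f\|^2_{L^p(\R^n)},\qquad f\geq0 .
\end{equation}
Lieb \cite{Lieb} found the sharp constant $C_{n,\alpha}$. It is attained by $(1+|x|^2)^{-\frac{n+\alpha}{2}}$, or equivalently by constant functions on $\Sn$. For $\alpha>n$ one has $p<1$, and \eqref{HLS} holds in the opposite direction with the same extremal function; see Dou and Zhu \cite{DZ}, Beckner \cite{Be}, and Ng\^o and Nguyen \cite{NN}. We keep the notation $C_{n,\alpha}$ for the sharp constant in this case. The Euler-Lagrange equation then has a negative exponent, and its positive solutions were classified by Li \cite{Li}.

On the half space, inequalities with extension kernels were obtained by Hang, Wang and Yan \cite{HWY} and by Gluck \cite{Gl}. Dai, Hu and Liu \cite{DHL} developed the reversed theory for these kernels: the sharp inequality, the existence and classification of extremals, and a Pohozaev obstruction.

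\medskip

Such flat inequalities are models for curvature problems, just as the Sobolev inequality is the model for the Yamabe problem. In this paper we solve the curvature problem attached to \eqref{HLS} and to its reversed form.

Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension $n\geq3$ whose Yamabe constant $Y(M)$ is positive. We write $R$ for the scalar curvature and $W$ for the Weyl tensor. Let $G$ be the Green's function of $L=-\Delta+\frac{n-2}{4(n-1)}R$, normalized so that $G(x,y)d(x,y)^{n-2}\to1$ on the diagonal. Fix $\alpha>0$ with $\alpha\neq n$, and set
$$\gamma=\frac{\alpha-n}{2},\qquad N=\frac{n+\alpha}{2},\qquad p=\frac nN,\qquad m=\frac{n-2}{2},\qquad \rho=G^{-\frac1m}.$$
The function $\rho$ is comparable to $d^2$. It equals $|x-y|^2$ on $\R^n$ and on the unit sphere $\Sn\subset\R^{n+1}$. If $g$ is replaced by $U^2g$, then $\rho(x,y)$ is multiplied by $U(x)U(y)$. Define
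$$E(f):=\int_M\int_M\rho(x,y)^{\gamma}f(x)f(y)\,dV(x)dV(y)$$
and
\begin{equation}\label{Yalpha}
Y_\alpha(M):=\begin{cases}
\sup\{E(f)\mid f\geq0,\ \|f\|_{L^p(M)}=1\},&\alpha<n,\\
\inf\{E(f)\mid f\geq0,\ \|f\|_{L^p(M)}=1\},&\alpha>n.
\end{cases}
\end{equation}
This is the sharp constant of the HLS inequality, respectively the reversed HLS inequality, on $M$. It is a conformal invariant, and $Y_\alpha(\Sn)=C_{n,\alpha}$. After a normalization, the Euler-Lagrange equation is
\begin{equation}\label{EL}
u(x)=\int_M G(x,y)^{\frac{n-\alpha}{n-2}}\,u(y)^{\frac{n+\alpha}{n-\alpha}}\,dV(y),\qquad x\in M .
\end{equation}

Zhu \cite{Zhu} introduced the integral curvature, or $\alpha$-curvature, $Q_\alpha$ of a metric. Up to normalization it is defined implicitly by $\int_M\rho(\cdot,y)^\gamma Q_\alpha(y)dV(y)\equiv1$, so that $Q_2$ is a multiple of $R$. Equation \eqref{EL} says that $u^{\frac{4}{n-\alpha}}g$ has constant $\alpha$-curvature. The Yamabe problem for integral curvature \cite{Zhu,HZ} asks whether such a metric always exists. The case $\alpha=2$ is the classical problem, whose solution was completed by Aubin \cite{Au} and Schoen \cite{Sc}. For other $\alpha$, Han and Zhu \cite{HZ} set up the variational theory and solved the problem on locally conformally flat manifolds. To our knowledge the general case has remained open.

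\medskip

Our first result is the counterpart of the Aubin-Schoen inequality for every order and dimension.

\begin{thm}\label{theorem1}
Let $n\geq3$, $\alpha>0$, $\alpha\neq n$, and assume that $(M,g)$ is not conformal to $\Sn$. Then
$$Y_\alpha(M)>C_{n,\alpha}\quad\text{if }\alpha<n,\qquad\qquad Y_\alpha(M)<C_{n,\alpha}\quad\text{if }\alpha>n .$$
\end{thm}

As in \cite{Au,Sc}, we test with a concentrated bubble, and the gain comes from either the Weyl tensor or the mass. When $\alpha\neq2$ the functional is nonlinear in $G$ and is not dual to a local energy. One therefore has to expand $G$ to fourth order with both points moving. The Weyl tensor then enters through four terms of different signs. We compute their sum in closed form in \eqref{weyl}, and it has the required sign for all $\alpha$.

Theorem \ref{theorem1} leads to the full solution of the problem.

\begin{thm}\label{theorem2}
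For all $n\geq3$ and $\alpha>0$, $\alpha\neq n$, the constant $Y_\alpha(M)$ is attained by a smooth positive function. In particular \eqref{EL} has a smooth positive solution, and the conformal class of $g$ contains a metric of constant $\alpha$-curvature.
\end{thm}

In a range of orders which includes reversed ones, we have a second and global proof of Theorem \ref{theorem1}, which gives an explicit gap. Put $\eta:=Y(M)/Y(\Sn)\in(0,1]$.

\begin{thm}\label{theorem3}
Let $g$ minimize the Yamabe functional in its conformal class, with $\operatorname{Vol}(M)=|\Sn|$, and let $e\in\Sn$. Then $\rho\leq4\eta^{\frac{2}{n-2}}$ on $M\times M$. For every $x\in M$ and $n<\alpha\leq n+2$,
\begin{equation}\label{comp}
\int_M\rho(x,y)^\gamma dV(y)\leq\eta^{\frac{\alpha-n}{n-2}}\int_{\Sn}|e-\xi|^{\alpha-n}d\xi,
\qquad\text{and hence}\qquad Y_\alpha(M)\leq\eta^{\frac{\alpha-n}{n-2}}C_{n,\alpha}.
\end{equation}
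For $2<\alpha<n$ both inequalities in \eqref{comp} hold in the opposite direction. In either range, equality in \eqref{comp} occurs only for the round sphere.
\end{thm}

No bound on the Ricci curvature is assumed here. The idea of turning a sharp Sobolev inequality into an ordinary differential inequality is due to Bakry and Ledoux \cite{BL} and Ledoux \cite{Le}, who used it to estimate diameters and volumes. We apply it to functions of $G$.

\medskip

Finally we consider all solutions of \eqref{EL} in the reversed range, with no assumption on their energy or regularity.

\begin{thm}\label{theorem4}
Let $\alpha>n$ and let $(M,g)$ not be conformal to $\Sn$. Assume that $3\leq n\leq7$, or that $M$ is locally conformally flat, or that $W$ has no zeros. Then every measurable solution $u:M\to(0,\infty)$ of \eqref{EL} is smooth, and for each $k$
$$\|u\|_{C^k(M)}+\|1/u\|_{C^0(M)}\leq C(M,g,\alpha,k).$$
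\end{thm}

For the Yamabe equation, compactness under these hypotheses is due to Schoen \cite{Sc2}, Druet \cite{Dr}, Marques \cite{Ma}, Li and Zhang \cite{LZ} and others. We follow their scheme of playing a Pohozaev identity against the Weyl tensor and the mass. For that equation compactness holds in general exactly when $n\leq24$ \cite{KMS,Br,BM}. We do not determine the corresponding dimension for \eqref{EL}, and we do not treat manifolds with boundary, where the model would be the inequality of \cite{DHL}.

\medskip

The paper is arranged as follows. Section 2 contains the two-point expansion and the proof of Theorem \ref{theorem1}. Extremal functions are constructed in Section 3. The comparison theorem is proved in Section 4, and the compactness theorem in Section 5.

\section{The proof of Theorem \ref{theorem1}}

We begin with the flat model. For $x,y\in\R^n$ write
$$z=x-y,\qquad r=|x|+|y|,\qquad \ell=\frac{|x\wedge y|}{|z|},\qquad U_\eps(x)=\frac{\eps}{\eps^2+|x|^2},$$
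where $|x\wedge y|^2=|x|^2|y|^2-(x\cdot y)^2$. Thus $\ell$ is the distance from the origin to the line through $x$ and $y$. The Euler-Lagrange equation of \eqref{HLS} gives
\begin{equation}\label{flat}
\int_{\R^n}|z|^{2\gamma}U_\eps^N(y)\,dy=c_\gamma U_\eps^{-\gamma}(x),\qquad c_\gamma:=\int_{\R^n}U_1^N .
\end{equation}
Let $\mu_\eps$ and $\pi_\eps$ be the probability measures proportional to $U_\eps^n\,dx$ and to $|z|^{2\gamma}U_\eps^N(x)U_\eps^N(y)\,dxdy$. By \eqref{flat}, both marginals of $\pi_\eps$ equal $\mu_\eps$. We denote integration against $\pi_1$ by $\E$.

\begin{lem}\label{moments}
Let $n\geq5$, $s=\frac\alpha2$ and $\kappa=\frac1{(N-1)(N-2)}$. Then
\begin{align*}
\E|x|^4&=\frac{n(n+2)}{(n-2)(n-4)},&
\E|z|^4&=\kappa\,\frac{16(n-1)(n-3)}{(n-2)(n-4)}\,s(s+1),\\
\E\,\ell^4&=\kappa\,\frac{n^2-1}{4},&
\E\,\ell^2(|z|^2-2x\cdot y)&=\kappa\,\frac{n-1}{2}\Big(\frac{6n-8}{n-2}s-n-2\Big).
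\end{align*}
\end{lem}

\begin{proof}
The first formula is a Beta integral for $\mu_1$. For the others, write
$$U_1^N(x)U_1^N(y)=c\int_0^\infty\!\!\int_0^1S^{2N-1}q^{N-1}e^{-S(1+|\zeta|^2+q|z|^2)}\,dt\,dS,$$
where $q=t(1-t)$ and $\zeta=tx+(1-t)y$. Since $N=\frac n2+s$, this describes $\pi_1$ as follows. The variables $S$ and $t$ are independent, with laws $\mathrm{Gamma}(N)$ and $\mathrm{Beta}(\frac n2,\frac n2)$. Given $(S,t)$, the vectors $\zeta$ and $z$ are independent and rotationally symmetric, $\sqrt S\zeta$ has density proportional to $e^{-|\cdot|^2}$, and $Sq|z|^2$ has law $\mathrm{Gamma}(s)$.

The three integrands are homogeneous of degree four. So we may set $S=1$ and multiply by $\E S^{-2}=\kappa$. As $\ell$ is the length of the component of $\zeta$ orthogonal to $z$, the conditional means of
$$\ell^2,\qquad \ell^4,\qquad \ell^2|\zeta|^2,\qquad |z|^2,\qquad |z|^4$$
are $\frac{n-1}2$, $\frac{n^2-1}4$, $\frac{(n-1)(n+2)}4$, $\frac sq$ and $\frac{s(s+1)}{q^2}$. Moreover $x\cdot y=|\zeta|^2-q|z|^2+(1-2t)\zeta\cdot z$, and
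$$\E q^{-1}=\frac{4(n-1)}{n-2},\qquad \E q^{-2}=\frac{16(n-1)(n-3)}{(n-2)(n-4)}.$$
The formulas follow.
\end{proof}

Next we normalize the metric at a point $P\in M$. If $M$ is locally conformally flat, we take a conformal metric which is flat near $P$; we call this the \emph{flat case}. Otherwise we pass to a metric $e^{2\varphi_P}g$ for which
\begin{equation}\label{graham}
\text{the total symmetrizations of }\Ric,\ \nabla\Ric,\ \nabla^2\Ric\text{ vanish at }P .
\end{equation}
This is Graham's normalization \cite[Theorem 5.2]{LP}. Near $P$, the function $\varphi_P$ is a polynomial in normal coordinates with terms of degrees $2$, $3$, $4$, and it depends smoothly on $P$.

We work in normal coordinates of the normalized metric on a small ball $B_\delta$, and write $dV=J\,dx$. The curvature tensor at $P$ is $W=W(P)$. A bar denotes the average over $O(n)$, acting simultaneously on $x$ and $y$. By \eqref{graham} and the contracted Bianchi identity, $R$, $\nabla R$ and all complete contractions of $\nabla^2\Ric$ vanish at $P$. Hence
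\begin{equation}\label{avRic}
\overline{\nabla^2\Ric(P)}=0 .
\end{equation}

By Hadamard's construction (see \cite[\S17.4]{Ho}), near the diagonal
\begin{equation}\label{hadamard}
G=d^{2-n}A+B\log\tfrac1d+H
\end{equation}
with smooth symmetric functions $A,B,H$. Here $B=0$ for odd $n$, and for $n=4$ the restriction of $B$ to the diagonal is a multiple of $R$. Let $o$ be the midpoint of the geodesic from $y$ to $x$, parametrized by $[0,1]$, and let $\xi$ be its velocity at $o$. Since $A$ is symmetric,
\begin{equation}\label{Amid}
A=1+S_o(\xi,\xi)+D_o(\xi,\xi,\xi,\xi)+O(d^6),
\end{equation}
where $D$ is a smooth tensor and $S$ is a universal linear combination of $\Ric$ and $Rg$. In the flat case we take $A=1$ and $B=0$. Put $B_0=B(P,P)$ and $H_0=H(P,P)$.

The deviation from the flat problem is measured on $B_\delta\times B_\delta$ by
$$\Theta:=\log\frac{\rho(x,y)}{|z|^2}-\frac1n\log\big(J(x)J(y)\big),\qquad \Psi:=\frac{e^{\gamma\Theta}-1}{\gamma}.$$
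By \eqref{hadamard},
\begin{equation}\label{Theta}
\Theta=\Theta^0-\frac1m|z|^{n-2}\Big(B_0\log\frac1{|z|}+H_0\Big)+O(r^{n-\frac32}),
\end{equation}
where
$$\Theta^0=\log\frac{d^2}{|z|^2}-\frac1m\log A-\frac1n\log\big(J(x)J(y)\big).$$
We have $d^2=a_{ij}(x,y)z^iz^j$ with smooth $a_{ij}$. So $\Theta^0$ is a smooth function of $(x,y,z/|z|)$, even in the last variable. Its Taylor expansion in $(x,y)$ consists of terms $\Theta_k=O(r^k)$ which are homogeneous of degree $k$ and have the parity of $k$. In particular $\overline{\Theta_k}=0$ for odd $k$. In the flat case $\Theta^0=0$.

The remainder estimates in this expansion and in \eqref{Theta} remain valid after applying
$$\X:=x\cdot\nabla_x+y\cdot\nabla_y .$$
They are locally uniform in $P$, and all coefficients are continuous in $P$. In the flat case this is understood with one flat metric for all nearby $P$.

\begin{lem}\label{expansion}
Let $w=\frac{3|W|^2}{2n(n+2)}$. Then $\Theta_0=\Theta_1=0$, and
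$$\Theta_2=-\frac{W(x,y,x,y)}{3|z|^2},\qquad \overline{\Theta_2^2}=\frac{2w}{9(n^2-1)}\ell^4 .$$
For each $x$, the average of $\Theta_2(x,\cdot)$ over the orthogonal maps fixing $x$ is zero. There is a constant $A_0$ such that $\overline A=1+A_0|z|^4+O(r^6)$ and
\begin{equation}\label{Theta4}
\overline{\Theta_4}+\frac12\overline{\Theta_2^2}=-\frac{w\,\ell^2(|z|^2-2x\cdot y)}{45(n-1)}-\frac{A_0}{m}|z|^4+\frac{w}{180n}\big(|x|^4+|y|^4\big).
\end{equation}
If $n\geq7$, then $\frac{A_0}m=\frac{w}{90(n-6)}$. If $n=6$, then $B_0=\frac w{45}$.
\end{lem}

\begin{proof}
For $e\in\R^n$ let $W_e$ be the form $W(e,\cdot,e,\cdot)$, which is symmetric and trace-free on $e^\perp$. The mean of $|W_e|^2$ over unit vectors is $w$. Therefore, averaging over orthonormal pairs $(e,e')$,
\begin{equation}\label{avW}
\overline{|W_ee'|^2}=\frac w{n-1},\qquad \overline{W_e(e',e')^2}=\frac{2w}{n^2-1}.
\end{equation}
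In normal coordinates $g=\delta+g_2+g_3+g_4+O(|x|^5)$, where (see \cite[\S5]{LP})
$$g_2=-\tfrac13W_x,\qquad g_4=-\tfrac1{20}(\nabla^2_{x,x}\mathrm{Rm})(x,\cdot,x,\cdot)+\tfrac2{45}W_x^2 .$$
By \eqref{graham}, $\operatorname{tr}g_2=\operatorname{tr}g_3=0$ and $\operatorname{tr}g_4=\frac2{45}|W_x|^2$. Thus
\begin{equation}\label{J}
J=1-\tfrac1{180}|W_x|^2+O(|x|^5).
\end{equation}
The tensor $\overline{g_4}(x)$ is equivariant and annihilates $x$, so its trace determines it:
\begin{equation}\label{g4}
\overline{g_4}(x)(z,z)=\frac{2w}{45(n-1)}|x|^2|x\wedge z|^2 .
\end{equation}

\emph{The distance.} Write the geodesic from $y$ to $x$ as $\sigma+\beta$, where $\sigma(t)=y+tz$ and $\beta(0)=\beta(1)=0$. Since $\sigma\wedge z=y\wedge x$, the geodesic equation gives $\ddot\beta=\frac23W(y,x,z,\cdot)+O(r^4)$. Hence
$$\int_0^1|\dot\beta|^2dt=\tfrac1{27}|W(x,y,z,\cdot)|^2+O(r^7).$$
The energy of $\sigma+\lambda\beta$ is an affine function of $\lambda$, plus $\lambda^2\int|\dot\beta|^2$, plus an error which is $O(r^8)$ together with its $\lambda$-derivative. It is stationary at $\lambda=1$. Consequently
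$$d^2=\int_0^1g_{\sigma(t)}(z,z)\,dt-\tfrac1{27}|W(x,y,z,\cdot)|^2+O(r^7).$$
The term of degree four is $-\frac13W(x,y,x,y)$. Using \eqref{avW}, \eqref{g4} and $\int_0^1|\sigma|^2dt=\frac13|z|^2+x\cdot y$, the average of the term of degree six is
$$\frac{w|x\wedge y|^2}{n-1}\Big(\frac2{135}|z|^2+\frac2{45}x\cdot y-\frac1{27}|z|^2\Big)=-\frac{w|x\wedge y|^2(|z|^2-2x\cdot y)}{45(n-1)}.$$

\emph{The amplitude.} In \eqref{Amid} we have $S_P=0$, $o=\frac{x+y}2+O(r^3)$ and $\xi=z+O(r^3)$. So $A-1=O(r^3)$, and its term of degree four is
$$\tfrac18(\nabla^2_{x+y,x+y}S)(z,z)+D_P(z,z,z,z).$$
By \eqref{avRic} the average of this term has the form $A_0|z|^4$. Together with \eqref{J} and \eqref{avW}, this proves the formulas for $\Theta_2$ and $\overline{\Theta_2^2}$, and \eqref{Theta4}. The partial average of $\Theta_2$ vanishes because $W_x$ is trace-free on $x^\perp$.

\emph{The constants.} Integrate $LG(\cdot,P)=(n-2)|\mathbb{S}^{n-1}|\delta_P$ over $B_t$. We have $R=O(|x|^2)$, and the quadratic part of $R$ has mean zero. So
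$$-t^{n-1}\fint_{|x|=t}J\,\partial_{|x|}G(x,P)=n-2+O(t^5).$$
Insert \eqref{hadamard} and \eqref{J} and compare the coefficients of $t^4$. This gives $(n-6)A_0=\frac{(n-2)w}{180}$ for $n\geq7$, and $B_0=\frac{4w}{180}$ for $n=6$.
\end{proof}

The two lemmas determine the contribution of the Weyl tensor.

\begin{lem}\label{weyllemma}
Let $n\geq7$ and $\Psi_4:=\Theta_4+\frac\gamma2\Theta_2^2$. Then
\begin{equation}\label{weyl}
\E\Psi_4=-\frac{\alpha\,\big[3(n-2)\alpha+n^2-4n+12\big]}{12n(n+2)(n-4)(n-6)(n+\alpha-2)(n+\alpha-4)}\,|W|^2 .
\end{equation}
\end{lem}

\begin{proof}
The measure $\pi_1$ is $O(n)$-invariant. Also $\gamma-1=s-\frac{n+2}2$ and $\kappa^{-1}=s^2+(n-3)s+\frac{(n-2)(n-4)}4$. Lemmas \ref{moments} and \ref{expansion} therefore give
\begin{align*}
\E\Psi_4=\frac{w\kappa}{90}\bigg\{&-\Big(\frac{6n-8}{n-2}s-n-2\Big)-\frac{16(n-1)(n-3)\,s(s+1)}{(n-2)(n-4)(n-6)}\\
&+\frac{(n+2)\,\kappa^{-1}}{(n-2)(n-4)}+\frac52\Big(s-\frac{n+2}2\Big)\bigg\}.
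\end{align*}
The expression in braces is quadratic in $s$. Its constant term is $(n+2)(1+\frac14-\frac54)=0$. The coefficients of $s^2$ and of $s$ are
$$\frac{(n+2)(n-6)-16(n-1)(n-3)}{(n-2)(n-4)(n-6)}=-\frac{15(n-2)}{(n-4)(n-6)}$$
and
$$\frac{6-7n}{2(n-2)}+\frac{(n-3)(n^2-20n+4)}{(n-2)(n-4)(n-6)}=-\frac{5(n^2-4n+12)}{2(n-4)(n-6)}.$$
Substituting the values of $s$, $\kappa$ and $w$ gives \eqref{weyl}.
\end{proof}

For $\alpha=2$ we get $\gamma\,\E\Psi_4=\frac{|W|^2}{12n(n-4)(n-6)}$, which agrees with Aubin's expansion of the Yamabe quotient.

\medskip

In the remaining cases we use the mass. Set $\mathfrak m(P)=H_0$ if $n\neq6$, and $\mathfrak m(P)=A_0+H_0$ if $n=6$. Suppose that
\begin{equation}\label{masscase}
n\leq5,\quad\text{or}\quad n\in\{6,7\}\text{ and }W(P)=0,\quad\text{or we are in the flat case.}
\end{equation}
By Lemma \ref{expansion}, the spherical mean of $|x|^{n-2}G(x,P)$ is then $1+\mathfrak m(P)|x|^{n-2}+o(|x|^{n-2})$. The metric $G(\cdot,P)^{\frac4{n-2}}g$ is scalar-flat, and in the coordinates $x/|x|^2$ it is asymptotically flat of order larger than $\frac{n-2}2$.

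By the Gauss lemma, $g-\delta$ enters the ADM integral only through the spherical mean of its trace, which is $o(|x|^{n-2})$ under \eqref{masscase}. Thus the ADM mass is a positive multiple of $\mathfrak m(P)$; compare \cite[\S9]{LP}. The positive mass theorem holds for $n\leq7$ \cite{SY1,Sc2} and for locally conformally flat $M$ \cite{SY2}. It states that this mass is nonnegative and vanishes only for Euclidean space. Hence
\begin{equation}\label{PMT}
\mathfrak m(P)>0\quad\text{under \eqref{masscase}, unless $M$ is conformal to }\Sn .
\end{equation}

Write $\E_\eps F=\iint_{B_\delta\times B_\delta}F\,d\pi_\eps$. The next lemma is used both here and in Section 5.

\begin{lem}\label{sign}
Assume that $M$ is not conformal to $\Sn$. Let $P_0\in M$, and suppose that $n\leq7$, or $W(P_0)\neq0$, or $M$ is locally conformally flat. Put $\nu=4$ if $n\geq6$ and $W(P_0)\neq0$, and $\nu=n-2$ otherwise. Then there is $c>0$ such that
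$$\E_\eps\Psi\leq-c\,\eps^\nu,\qquad \E_\eps\X\Psi\leq-c\,\eps^\nu$$
for all $P$ near $P_0$ and all small $\eps$.
\end{lem}

\begin{proof}
Let $0<k<n$. Since the marginals of $\pi_\eps$ are $\mu_\eps$, we have
\begin{equation}\label{tails}
\E_\eps r^k=O(\eps^k),\qquad \E_\eps F=\eps^k\,\E F+O(\eps^n)
\end{equation}
for every $F=O(r^k)$ which is homogeneous of degree $k$. We may replace $\Psi$ by $\overline\Psi$, and averaging commutes with $\X$.

If $n\geq7$ and $W(P_0)\neq0$, then $\overline\Psi=\overline{\Psi_4}+O(r^5)$ and $\X\overline\Psi=4\overline{\Psi_4}+O(r^5)$. The claim follows from \eqref{weyl}.

If $n\leq7$, or in the flat case, \eqref{Theta} gives
\begin{equation}\label{Psibar}
\overline\Psi=\overline{\Psi_4}-\frac1m|z|^{n-2}\Big(B_0\log\frac1{|z|}+H_0\Big)+O(r^{n-\frac32}),
\end{equation}
and $\X$ may be applied term by term. Suppose that $n\neq6$ and that \eqref{masscase} holds at $P_0$. Then $B_0=0$, and $H_0\geq c>0$ near $P_0$ by \eqref{PMT}. The term $\overline{\Psi_4}$ is absorbed in the error for $n\leq5$ and vanishes in the flat case. For $n=7$ its contribution is at most $O(\eps^7)$, by \eqref{weyl} and \eqref{tails}. So the term containing $H_0$ gives the claim.

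Finally let $n=6$. Then \eqref{Psibar} and Lemma \ref{expansion} show that both $\overline\Psi$ and $\frac14\X\overline\Psi$ have the form
$$-\frac12|z|^4\Big(\frac w{45}\log\frac1{|z|}+\mathfrak m(P)\Big)+O(wr^4)+O(r^{\frac92}).$$
If $W(P_0)\neq0$, the logarithmic term dominates. If $W(P_0)=0$, that term is nonpositive, $w$ is small near $P_0$, and \eqref{PMT} applies.
\end{proof}

{\bf Proof of Theorem \ref{theorem1}.} There is a point $P=P_0$ as in Lemma \ref{sign}, because for $n\geq4$ a manifold with $W\equiv0$ is locally conformally flat. In the normalized metric, let $f=(J^{-1/n}U_\eps)^N$ on $B_\delta$ and $f=0$ elsewhere. Then
$$\int_Mf^p\,dV=\int_{B_\delta}U_\eps^n\,dx,\qquad E(f)=\iint_{B_\delta\times B_\delta}|z|^{2\gamma}e^{\gamma\Theta}U_\eps^N(x)U_\eps^N(y)\,dxdy .$$
Since $U_\eps^N$ is a Euclidean extremal,
$$\frac{E(f)}{\|f\|_{L^p}^2}=C_{n,\alpha}\big(1+\gamma\,\E_\eps\Psi+O(\eps^n)\big).$$
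By Lemma \ref{sign}, for small $\eps$ this is larger than $C_{n,\alpha}$ when $\gamma<0$ and smaller when $\gamma>0$. \qed

\section{The proof of Theorem \ref{theorem2}}

The sphere is covered by \cite{Lieb,DZ}, so we may assume the strict inequalities of Theorem \ref{theorem1}. Write $If(x)=\int_M\rho(x,y)^\gamma f(y)\,dV(y)$. By \eqref{hadamard}, in local coordinates
$$\big|(\partial_x+\partial_y)^j\partial_x^l\rho^\gamma\big|\leq C_{j,l}|z|^{\alpha-n-|l|}$$
for all multi-indices $j,l$. As for Riesz potentials, $I$ therefore maps $L^\infty$ into a H\"older space, and raises H\"older regularity of any order by a fixed amount. Hence a solution of \eqref{EL} which lies between two positive constants is smooth, and its $C^k$ norms are controlled by these constants.

\emph{Case (i): $\alpha<n$.} Han and Zhu \cite[Corollary 2.8]{HZ} proved that the supremum in \eqref{Yalpha} is attained whenever it exceeds $C_{n,\alpha}$. A maximizer $f\geq0$ satisfies $If=Y_\alpha(M)f^{p-1}$. So a multiple $u\in L^{p'}$ of $f^{p-1}$ solves \eqref{EL}.

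We recall the standard regularity argument (cf. \cite{Li}). We have $u=I(Vu)$ with $V=u^{\frac{2\alpha}{n-\alpha}}\in L^{n/\alpha}$. Fix $t\in(p',\infty)$. For large $K$, the HLS inequality shows that $h\mapsto I(V\mathbf 1_{\{u>K\}}h)$ is a contraction of both $L^{p'}$ and $L^t$. Also $I(V\mathbf 1_{\{u\leq K\}}u)$ is bounded. Hence $u\in L^t$ for all $t<\infty$, and then $u\in L^\infty$ by \eqref{EL}. The kernel has a positive lower bound, so $u$ has one too.

\emph{Case (ii): $\alpha>n$.} Let $f_j$ be a minimizing sequence and $b_j=\int_Mf_j\,dV$. These numbers are finite because $E(f_j)<\infty$. We claim that they are bounded.

Suppose that $b_j\to\infty$. Since $E(f_j)=\int f_j\,If_j$ is bounded, there are points $P_j$ with $If_j(P_j)\to0$. For fixed $\delta$, the integral of $f_j$ outside $B_\delta(P_j)$ then tends to zero. As $p<1$, so does that of $f_j^p$. Apply the Euclidean reversed inequality to the restriction of $f_j$ to $B_\delta(P_j)$, in normal coordinates. Letting $j\to\infty$ and then $\delta\to0$ gives $Y_\alpha(M)\geq C_{n,\alpha}$, contrary to Theorem \ref{theorem1}.

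So along a subsequence $f_j\,dV$ converges weakly to a finite measure $\omega$, and $f_j^p$ converges weakly in $L^{1/p}$ to a function which we write as $f^p$. Then $\int f^p=1$. By convexity, $\int\chi f\,dV\leq\int\chi\,d\omega$ for every continuous $\chi\geq0$. The kernel is continuous and nonnegative, so
$$E(f)\leq\iint\rho^\gamma\,d\omega\,d\omega=\lim_{j\to\infty} E(f_j).$$
Thus $f$ is a minimizer, and $Y_\alpha(M)>0$.

If $\{f=0\}$ had positive measure, adding a small constant $t$ on this set would increase $\int f^p$ by $ct^p$ and $E(f)$ only by $O(t)$. Hence $f>0$ a.e. The variations $f(1+t\chi)$ with $\chi\in L^\infty$ now give $If=Y_\alpha(M)f^{p-1}$. The function $If$ is continuous and positive, and a multiple of it solves \eqref{EL}.

In both cases the extremal is smooth and positive. \qed

\section{The proof of Theorem \ref{theorem3}}

Let $g$ be as in Theorem \ref{theorem3}. Then $R=\eta\,n(n-1)$, so $L=-\Delta+c_0$ with $c_0=\eta\frac{n(n-2)}4$. Minimality of $g$ means that
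\begin{equation}\label{sob}
\Big(\fint_M|\psi|^{\frac nm}\Big)^{\frac m{m+1}}\leq\fint_M\big(c_0^{-1}|\nabla\psi|^2+\psi^2\big),\qquad\psi\in H^1(M).
\end{equation}
Fix $x\in M$ and put
$$t(y)=\frac{\rho(x,y)}{4\eta^{1/m}},\qquad T=\max_M t .$$
On the sphere the corresponding function is $t_0(\xi)=\frac14|e-\xi|^2$, which has the law $\mathrm{Beta}(\frac n2,\frac n2)$. Integrating the equation of $G(x,\cdot)$ over $M$ gives
\begin{equation}\label{norm}
\fint_Mt^{-m}=\fint_{\Sn}t_0^{-m}.
\end{equation}
For $\lambda>-1/T$ define
$$\mathcal A(\lambda)=\fint_M(1+\lambda t)^{-n},\qquad \mathcal B(\lambda)=m\int_0^1\mathcal A(\lambda\sigma)\sigma^{m-1}d\sigma,\qquad Z=\mathcal B^{-\frac1m}.$$
On the sphere these functions are $(1+\lambda)^{-m-1}$, $(1+\lambda)^{-m}$ and $1+\lambda$.

\begin{lem}\label{ode}
We have $\mathcal A\leq\mathcal B^{1+\frac1m}$. The function $(Z(\lambda)-1)/\lambda$ is nondecreasing on $(-1/T,\infty)$ and tends to $1$ as $\lambda\to\infty$.
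\end{lem}

\begin{proof}
Take $\psi=(1+\lambda t)^{-m}$, and let $h(t)=m\lambda^2\int_0^t(1+\lambda\tau)^{-n}\tau^{m+1}d\tau$. Multiply the equation $Lt^{-m}=0$, valid on $M\setminus\{x\}$, by $h(t)$ and integrate by parts. The pole contributes nothing because $h(0)=0$. We obtain
$$\fint_M|\nabla\psi|^2=-\fint_M\nabla t^{-m}\cdot\nabla h(t)=c_0\fint_Mt^{-m}h(t).$$
Next integrate the identity
$$\frac d{d\sigma}\big[\sigma^m(1+v\sigma)^{-2m}\big]=m\sigma^{m-1}(1-v^2\sigma^2)(1+v\sigma)^{-n}$$
over $[0,1]$, with $v=\lambda t$. This gives
$$\psi^2+t^{-m}h(t)=m\int_0^1(1+\lambda t\sigma)^{-n}\sigma^{m-1}d\sigma .$$
So the right side of \eqref{sob} is exactly $\mathcal B(\lambda)$, which proves the first claim.

By definition $\lambda\mathcal B'+m\mathcal B=m\mathcal A$. The first claim therefore becomes $\lambda Z'\geq Z-1$. Since $Z(0)=1$, the quotient $(Z-1)/\lambda$ is smooth and nondecreasing. Finally, by monotone convergence,
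$$\lim_{\lambda\to\infty}\lambda^m\mathcal B(\lambda)=m\int_0^\infty(1+\tau)^{-n}\tau^{m-1}d\tau\ \fint_Mt^{-m}.$$
By \eqref{norm} this limit has the same value as on the sphere, namely $1$.
\end{proof}

{\bf Proof of Theorem \ref{theorem3}.} Suppose that $T>1$. For $-1/T<\lambda<0$, Lemma \ref{ode} gives $Z\geq1+\lambda\geq1-1/T$. So $\mathcal A$ stays bounded as $\lambda\downarrow-1/T$. But $T-t$ vanishes at least quadratically at a maximum point of $t$, so $\fint(1-t/T)^{-n}=\infty$. This contradiction shows that $T\leq1$, which is the pointwise bound on $\rho$.

For $\lambda>0$, Lemma \ref{ode} gives $\mathcal B(\lambda)\geq(1+\lambda)^{-m}$. That is,
\begin{equation}\label{bcomp}
\fint_Mb(\lambda t)\geq\fint_{\Sn}b(\lambda t_0),\qquad b(v):=m\int_0^1(1+v\sigma)^{-n}\sigma^{m-1}d\sigma .
\end{equation}
For $v>0$ we have $0<b<1$, $b(v)=O(v^{-m})$ and $1-b(v)=O(v)$. Hence, with positive constants $c$ depending only on $n$ and $\gamma$,
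\begin{align*}
t^\gamma&=c\int_0^\infty b(\lambda t)\lambda^{-\gamma-1}d\lambda&&\text{if }-m<\gamma<0,\\
t^\gamma&=c\int_0^\infty\big(1-b(\lambda t)\big)\lambda^{-\gamma-1}d\lambda&&\text{if }0<\gamma<1 .
\end{align*}
So $\fint t^\gamma\geq\fint t_0^\gamma$ in the first range and $\fint t^\gamma\leq\fint t_0^\gamma$ in the second. For $\gamma=1$ the latter inequality is the statement $Z'(0)\leq1$. This proves the first inequality in \eqref{comp} and its counterpart for $2<\alpha<n$. The bounds on $Y_\alpha(M)$ follow by taking $f$ constant in \eqref{Yalpha}.

If equality holds in either inequality, then equality holds in the first one for some $x$. By \eqref{bcomp}, or by the monotonicity in Lemma \ref{ode} when $\gamma=1$, we get $Z=1+\lambda$ for all $\lambda>0$. Then $t$ and $t_0$ have the same moments, and hence the same law. But
$$\frac{\operatorname{Vol}\{t<\tau\}}{\operatorname{Vol}\{t_0<\tau\}}\longrightarrow\eta^{\frac n{n-2}}\qquad\text{as }\tau\to0 .$$
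So $\eta=1$, and $M$ is conformal to $\Sn$ by \cite{Au,Sc}. A Yamabe minimizer in that class is round. \qed

\section{The proof of Theorem \ref{theorem4}}

In this section $\gamma>0$. If $U$ is a suitable constant multiple of $u^{-1/\gamma}$, equation \eqref{EL} becomes
\begin{equation}\label{ELU}
c_\gamma U^{-\gamma}(x)=\int_M\rho(x,y)^\gamma U^N(y)\,dV(y).
\end{equation}
This equation is preserved when $(g,U)$ is replaced by $(e^{2\varphi}g,e^{-\varphi}U)$. We first show that every solution is globally comparable to a single bubble.

\begin{lem}\label{onebubble}
Every measurable solution $U:M\to(0,\infty)$ of \eqref{ELU} is smooth. If $P$ is a maximum point of $U$ and $\eps=1/U(P)$, then $\eps\leq C$ and
\begin{equation}\label{twosided}
\frac1C\,\frac{\eps}{\eps^2+d(x,P)^2}\leq U(x)\leq C\frac{\eps}{\eps^2+d(x,P)^2},\qquad x\in M,
\end{equation}
where $C=C(M,g,\alpha)$.
\end{lem}

\begin{proof}
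Let $v=I(U^N)$. Since $v$ is finite at two distinct points, $b=\int_MU^N\,dV<\infty$. So $v$ is continuous and positive, and $U$ is smooth by Section 3.

The point $P$ minimizes $v$. Define $\eps_0$ by $v(P)=b\,\eps_0^{2\gamma}$; then $\eps_0\leq C$. The triangle inequality gives
$$v(x)\leq C\big(v(P)+b\,d(x,P)^{2\gamma}\big),\qquad b\,d(x,P)^{2\gamma}\leq C\big(v(x)+v(P)\big)\leq2Cv(x).$$
Thus $v$ is comparable to $b(\eps_0^2+d(\cdot,P)^2)^\gamma$. Inserting this in the definition of $b$ shows that $b$ is comparable to $b^{-N/\gamma}\eps_0^{n-2N}$. Since $2N-n=N+\gamma$, the number $b$ is comparable to $\eps_0^{-\gamma}$. This proves \eqref{twosided} with $\eps_0$ in place of $\eps$. Taking $x=P$ shows that $\eps$ and $\eps_0$ are comparable.
\end{proof}

By Lemma \ref{onebubble} and Section 3, it remains to bound $\eps$ from below. Suppose that there is a sequence of solutions with $\eps\to0$ and $P\to P_0$. We omit the index of the sequence.

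In the flat case we first replace $g$ by a fixed conformal metric which is flat near $P_0$. By \eqref{twosided}, the new maximum points still tend to $P_0$. In the other case we pass to the metrics $e^{2\varphi_P}g$ of Section 2. Since $\varphi_P=O(|x|^2)$, we still have $U(P)=1/\eps$ and $\nabla U(P)=0$.

In normal coordinates at $P$ define $\phi$ by
$$J^{1/n}U=U_\eps e^{\phi}\quad\text{on }B_\delta,$$
and extend $\phi$ and $\Theta$ by zero. Then $|\phi|\leq C$, $\phi(0)=0$ and $\nabla\phi(0)=0$. Let
$$k_\eps(x,y)=c\big(|z|^2U_\eps(x)U_\eps(y)\big)^\gamma$$
be the density of $\pi_\eps$ with respect to $\mu_\eps\otimes\mu_\eps$. It is bounded uniformly in $\eps$, and $\int k_\eps(x,\cdot)\,d\mu_\eps=1$. By \eqref{twosided}, equation \eqref{ELU} takes the form
\begin{equation}\label{phieq}
e^{-\gamma\phi(x)}=\int_{\R^n}k_\eps(x,y)e^{\gamma\Theta(x,y)+N\phi(y)}d\mu_\eps(y)+O(\eps^n),\qquad x\in B_\delta .
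\end{equation}

Put $\tau=n-2$ in the flat case, and $\tau=\min\{3,n-2\}$ otherwise. By Section 2,
\begin{equation}\label{tau}
|\Psi-\Theta_2|+|\X\Psi-2\Theta_2|\leq Cr^\tau\quad\text{on }B_\delta\times B_\delta,
\end{equation}
and the vanishing of the partial average in Lemma \ref{expansion} gives
\begin{equation}\label{cancel}
\int_{B_\delta}k_\eps(x,y)\Theta_2(x,y)\,d\mu_\eps(y)=0\qquad\text{for every }x .
\end{equation}

\begin{lem}\label{refined}
Along the sequence, $|\phi(x)|\leq C(\eps+|x|)^\tau$ on $B_\delta$.
\end{lem}

\begin{proof}
By \eqref{tau} and \eqref{cancel}, we can rewrite \eqref{phieq} as
\begin{equation}\label{lin}
e^{-\gamma\phi(x)}-1=\int_{\R^n}k_\eps(x,y)\,e^{\gamma\Theta}\big(e^{N\phi(y)}-1\big)d\mu_\eps(y)+O\big((\eps+|x|)^\tau\big).
\end{equation}
Let $a=\|\phi\|_{L^1(\mu_\eps)}+\eps^\tau$. Since $\phi$, $\Theta$ and $k_\eps$ are bounded, \eqref{lin} implies
\begin{equation}\label{apriori}
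|\phi(x)|\leq C(a+|x|^\tau).
\end{equation}
So it suffices to prove $a\leq C\eps^\tau$.

We need one more relation, which expresses $\nabla\phi(0)=0$. As $\Theta_2$ vanishes to second order at $x=0$, we have $|\Theta(0,y)|+|y||\nabla_x\Theta(0,y)|\leq C|y|^\tau$. Differentiating \eqref{ELU} at $P$, and using that $y/|y|^2$ is odd, we find
\begin{equation}\label{centre}
\int_{\R^n}k_\eps(0,y)\frac{\eps y}{|y|^2}\big(e^{N\phi(y)}-1\big)d\mu_\eps(y)=O(\eps^\tau).
\end{equation}

\emph{Step 1: $a\to0$.} The kernel $k_1$ extends continuously to $\Sn\times\Sn$ under stereographic projection. So by \eqref{phieq}, any subsequence of $\phi(\eps\,\cdot)$ has a further subsequence which converges locally uniformly to a bounded function $\phi_\infty$. The function $U_1e^{\phi_\infty}$ solves the flat equation \eqref{flat}, and takes its maximum $1$ at the origin. By Li's theorem \cite{Li}, the positive solutions of that equation are exactly the functions $U_\lambda(\cdot-x_0)$. Hence $\phi_\infty=0$, and $a\to0$ by dominated convergence.

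\emph{Step 2.} Suppose that $\eps^\tau/a\to0$ along a subsequence. By \eqref{apriori}, the functions $\phi(\eps\,\cdot)/a$ are dominated by $C(1+|x|^\tau)\in L^1(\mu_1)$. Divide \eqref{lin} and \eqref{centre} by $a$. A further subsequence converges locally uniformly, and in $L^1(\mu_1)$, to a function $v$ with $\|v\|_{L^1(\mu_1)}=1$, $v(0)=0$ and
$$-\frac\gamma Nv=\int k_1(\cdot,y)v(y)\,d\mu_1(y),\qquad\int k_1(0,y)\frac y{|y|^2}v(y)\,d\mu_1(y)=0 .$$
On $\Sn$ the kernel $k_1$ is a multiple of $|\xi-\xi'|^{2\gamma}$. By the Funk-Hecke formula, its eigenvalue on spherical harmonics of degree $l$ is $\prod_{i=0}^{l-1}\frac{i-\gamma}{i+N}$. Each factor has modulus less than one, so the value $-\gamma/N$ occurs only for $l=1$. Therefore
$$v(x)=\frac{c_1(1-|x|^2)+c_2\cdot x}{1+|x|^2},\qquad c_1\in\R,\ c_2\in\R^n .$$
The condition $v(0)=0$ gives $c_1=0$, and the integral condition gives $c_2=0$. This contradicts $\|v\|_{L^1(\mu_1)}=1$.
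\end{proof}

{\bf Proof of Theorem \ref{theorem4}.} For a smooth vector field $X$ on $M$, integration by parts gives
$$\int_MU^N\,X(U^{-\gamma})\,dV=\frac\gamma n\int_MU^n\operatorname{div}X\,dV .$$
Insert \eqref{ELU} on both sides and symmetrize in $x$ and $y$. This yields the Pohozaev identity
\begin{equation}\label{poh}
\iint\rho^\gamma U^N(x)U^N(y)\Big[(X_x+X_y)\log\rho-\frac{\operatorname{div}X(x)+\operatorname{div}X(y)}n\Big]dV(x)dV(y)=0 .
\end{equation}
Choose $X=x\cdot\nabla$ on $B_{2\delta}$, cut off outside $B_{3\delta}$. The bracket is then uniformly bounded, and equals $\X\Theta$ on $B_\delta\times B_\delta$. By \eqref{ELU} and \eqref{twosided}, the complement of $B_\delta\times B_\delta$ contributes $O(\eps^n)$. Since $e^{\gamma\Theta}\X\Theta=\X\Psi$, we arrive at
\begin{equation}\label{poh2}
\E_\eps\big[e^{N\phi(x)+N\phi(y)}\X\Psi\big]=O(\eps^n).
\end{equation}

By Lemma \ref{refined} and \eqref{tau},
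$$\big(e^{N\phi(x)+N\phi(y)}-1\big)\X\Psi=2N\big(\phi(x)+\phi(y)\big)\Theta_2+O\big((\eps+r)^{2\tau}\big).$$
The first term on the right has integral zero, by \eqref{cancel} and the symmetry of $\Theta_2$.

The hypotheses of the theorem allow us to apply Lemma \ref{sign} at $P_0$; let $\nu$ be the exponent given there. Either $\tau=\nu=n-2$, or $\tau=3$ and $\nu\leq5$. In both cases $2\tau\geq\nu+1$, and also $\nu+1<n$. Thus \eqref{poh2} and \eqref{tails} give
$$\E_\eps\X\Psi=O(\eps^{\nu+1}).$$
For small $\eps$ this contradicts $\E_\eps\X\Psi\leq-c\,\eps^\nu$. So $\eps$ is bounded below, and Theorem \ref{theorem4} is proved. \qed

\end{document}
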